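# A short proof of the linked rook formula for chromatic quasisymmetric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lee and Yoo expanded the chromatic quasisymmetric function of a natural unit interval order in Hall–Littlewood polynomials, with coefficients that count linked rook placements. We prove their theorem directly from the definitions. We colour the vertices one at a time inside the Hall–Littlewood symmetrizer. One lemma on swapping two colours lets us keep the colour classes sorted by size, and the sorted colourings are the rook placements. The same argument expands the product of the chromatic quasisymmetric function with any Hall–Littlewood polynomial.

## 1. Introduction

### 1.1. The theorem

Write $[n]=\{1,\dots,n\}$, $[k]_q=1+q+\dots+q^{k-1}$ and $[k]_q!=[1]_q\cdots[k]_q$. A partition $\mu$ has $\ell(\mu)$ parts, of which $m_i(\mu)$ equal $i$. Put $n(\mu)=\sum_i(i-1)\mu_i$. Scalars lie in $\mathbb Q(q)$.

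**Colourings.** Encode a Dyck path $\gamma$ by its column heights $\gamma(1)\le\dots\le\gamma(n)$, where $i\le\gamma(i)\le n$. Define a partial order on $[n]$ by $i\prec j$ if $\gamma(i)<j$, and let $G$ be its incomparability graph. Thus $i<j$ are adjacent when $j\le\gamma(i)$, and $G$ has $\operatorname{area}(\gamma)$ edges. Since $\gamma$ is weakly increasing,

$$
\text{if } t<u<v \text{ and } tv \text{ is an edge, then so are } tu \text{ and } uv. \tag{1}
$$

All colourings in this paper are proper, so their colour classes are chains of $\prec$. An *ascent* of a colouring $\tau$ is an edge $uv$ with $u<v$ and $\tau(u)<\tau(v)$. The chromatic quasisymmetric function is

$$
X_\gamma=\sum_{\tau}q^{\operatorname{asc}(\tau)}x_{\tau(1)}\cdots x_{\tau(n)},
$$

summed over the colourings of $G$ by positive integers.

**Hall–Littlewood polynomials.** For a polynomial $f$ in $x_1,\dots,x_N$, put

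$$
\mathcal S f=\sum_{w\in S_N}w\Bigl(f\prod_{a<b}\frac{x_a-qx_b}{x_a-x_b}\Bigr).
$$

For $\ell(\mu)\le N$, the polynomial $P_\mu=P_\mu(x_1,\dots,x_N;q)$ is defined by

$$
\mathcal S(x^\mu)=[N-\ell(\mu)]_q!\,\Bigl(\prod_{i\ge1}[m_i(\mu)]_q!\Bigr)P_\mu. \tag{2}
$$

These polynomials are compatible as $N$ grows, so they define symmetric functions. They are normalized so that $P_\varnothing=1$, that is, $\mathcal S(1)=[N]_q!$. See [Mac, III.1–2]. We use no other facts about them.

**Linked rook placements.** A rook placement is a set of cells $(i,j)$ with $i\prec j$, no two in the same column $i$ or the same row $j$. Read a rook $(i,j)$ as "$j$ comes next after $i$". This identifies rook placements with *chain partitions* $\pi$, meaning set partitions of $[n]$ into chains of $\prec$. The rooks of one chain are said to be linked. The *type* of $\pi$ is the partition formed by the sizes of its chains.

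The statistic of [KLY] is defined as follows. For each chain $v_1\prec\dots\prec v_l$ of $\pi$, including singletons, set $v_{l+1}=n+1$. For $1\le k\le l$, place an *extended rook* of rank $k-1$ at $(v_k,v_k)$ and one of rank $k$ at $(v_k,v_{k+1})$.

Given $i\prec j$, let $(i,j')$ be the topmost extended rook in column $i$, with rank $a$. Let $(i',j)$ be the leftmost extended rook in row $j$, with rank $b$. The cell $(i,j)$ is *free* if $j'>j$ and

$$
(i<i'\text{ and }b\le a)\quad\text{or}\quad(i'<i\text{ and }b<a).
$$

Let $\operatorname{fc}(\pi)$ be the number of free cells, and let $r_{\gamma,\mu}(q)=\sum q^{\operatorname{fc}(\pi)}$, summed over the $\pi$ of type $\mu$.

**Theorem** (Kim–Lee–Yoo [KLY]). *For every Dyck path $\gamma$ of size $n$,*

$$
X_\gamma=\sum_{\mu\vdash n}q^{\operatorname{area}(\gamma)-n(\mu)}\,r_{\gamma,\mu}(q)\Bigl(\prod_{i\ge1}[m_i(\mu)]_q!\Bigr)P_\mu .
$$

### 1.2. Previous work

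The only earlier proof of this rook formula that I know is the one in [KLY]. It rests on the theorem of Abreu and Nigro [AN] that a function satisfying the modular law is determined by its values on disjoint unions of complete graphs. The modular law is checked for the right-hand side using four maps on rook placements and fourteen cases. Multiplicativity is then proved using the Hall–Littlewood Pieri rule, a further bijection and a $q$-binomial summation.

The same coefficients have been reached in other ways.

- Griffin, Mellit, Romero, Weigl and Wen [GMRWW, Theorem 4.1] give a sum over standard tableaux by specializing a Macdonald expansion. Their proof uses the Carlsson–Mellit algebra and its action on the $K$-theory of parabolic flag Hilbert schemes. Basu and Bhattacharya [BB] restate that formula and relate it to $q$-rook numbers.
- Results of Precup–Sommers and Ji–Precup on Hessenberg varieties give another tableau formula; see the appendix of [KLY].
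- Gagnon [Gag] interprets the coefficients through characters of $GL_n(\mathbb F_q)$. Bardestani, Mallahi-Karai, Ram and Salmasian relate them to counts of nilpotent matrices by Jordan type; see the account in [MRS, §1.5].

### 1.3. What is new

The contribution is a direct proof of the full theorem, given in Section 2. It uses no modular law, uniqueness theorem, Pieri rule, Macdonald theory or geometry. The symmetry of $X_\gamma$ is proved along the way.

The proof also explains the formula. Free cells count the available colours that a vertex passes over, and the two inequalities defining them are a rule for sorting colour classes. Section 3 obtains an expansion of $X_\gamma P_\lambda$ for every $\lambda$ from the same recurrence.

Several ingredients are classical. The decomposition of a two-coloured subgraph into paths is how Shareshian and Wachs prove symmetry [SW, Theorem 4.5], and Lemma 2(a) is their result. Identity (3) is the simplest Hall–Littlewood straightening relation [Mac, III.2]. Moving a symmetric function inside a symmetrizer and then exchanging adjacent letters is the strategy of Stembridge's proof of the Littlewood–Richardson rule [Ste]. The sorting step is in the spirit of folded alcove walks [Ram]. Building rook placements one row at a time is standard in $q$-rook theory [GR].

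## 2. The proof

It suffices to prove the theorem in $N$ variables for each $N\ge n$. From now on colours lie in $[N]$. Put

$$
y_c=q^{1-c}x_c,\qquad \widehat P_\mu=q^{-n(\mu)}\Bigl(\prod_{i\ge1}[m_i(\mu)]_q!\Bigr)P_\mu .
$$

Then (2) reads $\mathcal S(y^\mu)=[N-\ell(\mu)]_q!\,\widehat P_\mu$.

For $1\le c<N$, call a polynomial *$c$-symmetric* if it is unchanged when $x_c$ and $x_{c+1}$ are exchanged. For example, $y_cy_{c+1}$ is $c$-symmetric. We have

$$
\mathcal S\bigl((y_{c+1}-y_c)\,g\bigr)=0\quad\text{whenever } g \text{ is } c\text{-symmetric}. \tag{3}
$$

Indeed, the exchange negates

$$
(y_{c+1}-y_c)\,\frac{x_c-qx_{c+1}}{x_c-x_{c+1}}
=q^{-c}\,\frac{(x_{c+1}-qx_c)(x_c-qx_{c+1})}{x_c-x_{c+1}}
$$

and permutes the other factors of the product defining $\mathcal S$. So the terms of the sum over $S_N$ cancel in pairs.

### 2.1. Free cells, row by row

List the chains of a chain partition in *standard order*: by decreasing size, with ties broken by increasing maximum.

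Let $\pi$ be a chain partition of $[m]$, and let $j\le m\le n$. Let $C_1,\dots,C_\ell$ be the chains of its restriction to $[j-1]$, in standard order, and put $C_{\ell+1}=\varnothing$. The restriction to $[j]$ is obtained by adding $j$ to some $C_d$ with $d\le\ell+1$. Define

$$
f_j(\pi)=\#\{c<d:\ C_c\cup\{j\}\text{ is a chain}\}.
$$

This depends only on the restriction of $\pi$ to $[j]$.

**Lemma 1.** *A chain partition $\pi$ of $[n]$ has $f_j(\pi)$ free cells in row $j$.*

*Proof.* Use the notation from the definition of a free cell. The conditions $i\prec j$ and $j'>j$ say that $i=\max C_c$ for some $c\ne d$ such that $C_c\cup\{j\}$ is a chain. In that case $a=|C_c|$ and $b=|C_d|$. Also $i'=\max C_d$, or $i'=j$ if $C_d$ is empty. The cell is free exactly when $a>b$, or $a=b$ and $i<i'$. This is the condition $c<d$. ∎

### 2.2. Colouring one vertex at a time

For a colouring $\tau$ of $G$, let $\operatorname{asc}_v(\tau)$ count the ascents whose larger vertex is $v$, and put

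$$
\operatorname{wt}_v(\tau)=q^{-\operatorname{asc}_v(\tau)}x_{\tau(v)}.
$$

For a colouring $\kappa$ of the vertices $[j]$, where $0\le j\le n$, define

$$
F(\kappa)=\prod_{v\le j}y_{\kappa(v)}\cdot\sum_{\tau}\ \prod_{v>j}\operatorname{wt}_v(\tau).
$$

The sum is over the colourings $\tau$ of $G$ that extend $\kappa$.

Now let $\kappa$ be a colouring of $[j-1]$. Call a colour $d$ *available* if no earlier neighbour of $j$ has colour $d$. For such $d$, let $\kappa d$ be the extension that gives $j$ the colour $d$, and let $e(d)$ count the available colours smaller than $d$.

By (1), the earlier neighbours of $j$ form a clique, so their colours are distinct. Hence every $\tau$ extending $\kappa d$ has $\operatorname{asc}_j(\tau)=d-1-e(d)$, which gives $\operatorname{wt}_j(\tau)=q^{e(d)}y_d$. Therefore

$$
F(\kappa)=\sum_{d\text{ available}}q^{e(d)}F(\kappa d). \tag{4}
$$

### 2.3. Swapping two colours

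Let $s_c\kappa$ denote $\kappa$ with the colours $c$ and $c+1$ interchanged.

**Lemma 2.**

(a) *$F(\varnothing)$ is symmetric and equals $q^{-\operatorname{area}(\gamma)}X_\gamma$.*

(b) *Let $\kappa$ be a colouring of $[j]$ with $\kappa(j)=c+1$. If the colours $c$ and $c+1$ occur equally often on $[j-1]$, then $\mathcal SF(\kappa)=\mathcal SF(s_c\kappa)$.*

*Proof.* Fix $c$. Put two colourings of $G$ in the same *family* if they become equal when $c$ and $c+1$ are identified. Fix a family, and let $U$ be its set of vertices coloured $c$ or $c+1$.

The graph induced on $U$ has no triangle. By (1), only consecutive elements of $U$ can be adjacent. So $U$, listed in increasing order, splits into consecutive segments that induce paths, with no edges between different segments. Call these segments *runs*. A member of the family is specified by choosing, independently for each run, one of its two alternating colourings.

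As $\tau$ ranges over the family,

$$
\operatorname{wt}_v(\tau)=q^{k_v}\cdot
\begin{cases}
y_{\tau(v)}&\text{if } v \text{ lies in a run and is not its first vertex},\\
x_{\tau(v)}&\text{otherwise},
\end{cases} \tag{5}
$$

where the integer $k_v$ does not depend on $\tau$. To see this, note that an edge with an endpoint outside $U$ is an ascent for all members of the family or for none. In the second case of (5), every edge from $v$ to an earlier vertex is of this kind. In the first case there is exactly one further edge. It contributes $\tau(v)-c$ to $\operatorname{asc}_v(\tau)$, and $q^{c-\tau(v)}x_{\tau(v)}=q^{c-1}y_{\tau(v)}$.

By (5), the total weight of the two colourings of a run with $r$ vertices is a power of $q$ times

$$
\underbrace{x_c\,y_{c+1}\,y_c\cdots}_{r\text{ factors}}\;+\;\underbrace{x_{c+1}\,y_c\,y_{c+1}\cdots}_{r\text{ factors}}. \tag{6}
$$

For odd $r$ this is $(x_c+x_{c+1})(y_cy_{c+1})^{(r-1)/2}$. For even $r$ it is a scalar multiple of $(x_cx_{c+1})^{r/2}$. In both cases it is $c$-symmetric.

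(a) The contribution of a family to $F(\varnothing)$ is a product of a power of $q$, expressions (6), and variables other than $x_c,x_{c+1}$. So

$$
F(\varnothing)=\sum_\tau q^{-\operatorname{asc}(\tau)}x_{\tau(1)}\cdots x_{\tau(n)}
$$

is $c$-symmetric for every $c$, and hence symmetric. Reversing the order of the colours replaces $\operatorname{asc}(\tau)$ by $\operatorname{area}(\gamma)-\operatorname{asc}(\tau)$. Thus reversing the variables turns $F(\varnothing)$ into $q^{-\operatorname{area}(\gamma)}X_\gamma$. By symmetry the two are equal.

(b) The map $\tau\mapsto s_c\tau$ preserves each family and exchanges the extensions of $\kappa$ with those of $s_c\kappa$. Consider a family containing such extensions. Requiring $\tau$ to extend $\kappa$ fixes the colouring of each run that meets $[j]$ and leaves the other runs unconstrained. For $s_c\kappa$, the same runs are fixed, with the opposite colourings.

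We have $j\in U$, and runs are consecutive segments of $U$. So among the runs that meet $[j]$, only the one containing $j$ has vertices $\ge j$. Say it has $r$ such vertices. By (5), the family contributes

$$
g\cdot\bigl(\,\underbrace{y_{c+1}\,y_c\,y_{c+1}\cdots}_{r\text{ factors}}\;-\;\underbrace{y_c\,y_{c+1}\,y_c\cdots}_{r\text{ factors}}\,\bigr) \tag{7}
$$

to $F(\kappa)-F(s_c\kappa)$. Here $g$ is the product of:

- a power of $q$ and the variables $x_{\tau(v)}$ with $v>j$ and $v\notin U$;
- the expressions (6) for the unconstrained runs;
- the monomial $\prod_{v<j}y_{\kappa(v)}$, which by hypothesis is $c$-symmetric and is the same for $\kappa$ and $s_c\kappa$.

So $g$ is $c$-symmetric. The bracket in (7) is $0$ for even $r$, and is $(y_{c+1}-y_c)(y_cy_{c+1})^{(r-1)/2}$ for odd $r$. By (3), $\mathcal S$ annihilates (7). Summing over the families proves (b). ∎

### 2.4. Sorting the colour classes

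Let $\pi$ be a chain partition of an initial segment of $[n]$, with $\ell(\pi)$ chains. Let $\kappa_\pi$ be the colouring that gives colour $c$ to the $c$-th chain in standard order. Put

$$
\Psi(\pi)=\frac{\mathcal SF(\kappa_\pi)}{[N-\ell(\pi)]_q!}.
$$

**Lemma 3.** *If $1\le j\le n$ and $\pi$ is a chain partition of $[j-1]$, then*

$$
\Psi(\pi)=\sum_\rho q^{f_j(\rho)}\,\Psi(\rho),
$$

*summed over the chain partitions $\rho$ of $[j]$ that restrict to $\pi$.*

*Proof.* Let $C_1,\dots,C_\ell$ be the chains of $\pi$ in standard order. Then $\ell<N$, and we put $C_{\ell+1}=\dots=C_N=\varnothing$. A colour $d$ is available for $\kappa_\pi$ exactly when $C_d\cup\{j\}$ is a chain. For such $d$, let $\rho_d$ be the chain partition obtained by adding $j$ to $C_d$.

Let $b$ be the least index with $|C_b|=|C_d|$. The chain $C_d\cup\{j\}$ has the largest maximum, so it comes last among the chains of its size. Ignoring empty sets, the standard order of $\rho_d$ is therefore

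$$
C_1,\dots,C_{b-1},\quad C_d\cup\{j\},\quad C_b,\dots,C_{d-1},\quad C_{d+1},\dots,C_N.
$$

Thus $\kappa_{\rho_d}$ is obtained from $\kappa_\pi d$ by applying $s_{d-1},s_{d-2},\dots,s_b$ in turn. Just before $s_c$ is applied, $j$ has colour $c+1$. At that moment the colours $c$ and $c+1$ occupy the subsets $C_c$ and $C_d$ of $[j-1]$, which have equal size. So Lemma 2(b) applies at every step, and (4) gives

$$
\mathcal SF(\kappa_\pi)=\sum_{d\text{ available}}q^{e(d)}\,\mathcal SF(\kappa_{\rho_d}).
$$

The available colours $d\le\ell$ give, once each, the $\rho$ in which $j$ joins an existing chain. For these, $\ell(\rho)=\ell$ and $e(d)=f_j(\rho)$.

The $N-\ell$ colours $d>\ell$ are all available, and all give the $\rho$ in which $\{j\}$ is a new chain. Here $\ell(\rho)=\ell+1$ and $e(d)=f_j(\rho)+d-\ell-1$. Their coefficients therefore add up to $q^{f_j(\rho)}[N-\ell]_q$.

Dividing by $[N-\ell]_q!$ proves the lemma. ∎

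**Proof of the theorem.** Symmetric polynomials factor out of $\mathcal S$, and $\mathcal S(1)=[N]_q!$. So Lemma 2(a) gives $\Psi(\varnothing)=q^{-\operatorname{area}(\gamma)}X_\gamma$.

If $\pi$ is a chain partition of $[n]$ of type $\mu$, then $F(\kappa_\pi)=y^\mu$, so $\Psi(\pi)=\widehat P_\mu$. Applying Lemma 3 for $j=1,\dots,n$, and then Lemma 1, we get

$$
q^{-\operatorname{area}(\gamma)}X_\gamma
=\sum_\pi q^{f_1(\pi)+\dots+f_n(\pi)}\,\widehat P_{\operatorname{type}(\pi)}
=\sum_{\mu\vdash n}r_{\gamma,\mu}(q)\,\widehat P_\mu .
$$

This is the theorem. ∎

## 3. An example and a product rule

**Example.** Let $\gamma=(2,3,3)$, so that $G$ is the path $1-2-3$, and take $N=3$. Write colourings as words, and write $\equiv$ for equality after applying $\mathcal S$. Equation (4) and Lemma 2(b) give

$$
\begin{aligned}
F(\varnothing)&=F(1)+qF(2)+q^2F(3)\equiv[3]_q\,F(1),\\
F(1)&=F(12)+qF(13)\equiv[2]_q\,F(12),\\
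F(12)&=F(121)+qF(123)=y_1^2y_2+q\,y_1y_2y_3 .
\end{aligned}
$$

Hence $X_\gamma=qP_{21}+[3]_q!\,P_{111}$. In monomial symmetric functions, $P_{21}=m_{21}+(2-q-q^2)m_{111}$ and $P_{111}=m_{111}$. So $X_\gamma=q\,m_{21}+(1+4q+q^2)\,m_{111}$, in agreement with a direct count of colourings.

Lemma 3 can be started from any chain partition, which gives a rule for products. For $k\ge0$, let

$$
\gamma^+=(1,2,\dots,k,\ \gamma(1)+k,\dots,\gamma(n)+k).
$$

Its graph consists of $k$ isolated vertices followed by a copy of $G$.

**Corollary.** *Let $\lambda\vdash k$, and fix any set partition $\sigma$ of $[k]$ with block sizes $\lambda$. Then*

$$
X_\gamma\,\widehat P_\lambda=q^{\operatorname{area}(\gamma)}\sum_\pi q^{f_{k+1}(\pi)+\dots+f_{k+n}(\pi)}\,\widehat P_{\operatorname{type}(\pi)},
$$

*summed over the chain partitions $\pi$ for $\gamma^+$ whose restriction to $[k]$ is $\sigma$.*

*Proof.* Work with $\gamma^+$ and $N\ge n+k$. The first $k$ vertices are isolated, so $\sigma$ is a chain partition, and Lemma 2(a) for $\gamma$ gives $F(\kappa_\sigma)=y^\lambda\,q^{-\operatorname{area}(\gamma)}X_\gamma$. Since $X_\gamma$ is symmetric, $\Psi(\sigma)=q^{-\operatorname{area}(\gamma)}X_\gamma\widehat P_\lambda$. Now apply Lemma 3 for $j=k+1,\dots,k+n$. ∎

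The theorem is the case $\lambda=\varnothing$. When $G$ is complete, $X_\gamma=[n]_q!\,e_n$, and the corollary is a form of the Pieri rule that [KLY] takes as an input.
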